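\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cb}{\overline{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\title{Approximate Optimality of a Single Contract in\\ Flexible Moral Hazard Problems with Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much a principal gains from offering a menu of contracts to a risk-neutral agent who chooses any output distribution, is protected by limited liability, and privately knows his cost. When the cost depends on one moment of the distribution, we show that a single contract earns a universal constant fraction of the profit of the optimal menu. This holds for every effort function, type space and prior, with no ordering of the types. The ratio of the two profits is at most 912 in general. It is at most 4.51 if the effort function is convex or if contracts never pay more than output. With two types, the worst-case ratio is exactly 2. No constant bound holds if the cost depends on two moments, if the menu may contain lotteries over contracts, or if the single contract must have full range.
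\end{abstract}

\section{Introduction}

This paper measures the value of screening when moral hazard and adverse selection are present together. Theory recommends that a principal (she) let a privately informed agent (he) select from a menu of contracts, yet employers and buyers often post one contract for everybody. We ask how much profit this practice can forgo.

We work in the model of Liu (2025). The agent may choose any output distribution. Its cost is a convex function of the \textit{aggregate effort}, which is the mean of an effort function under that distribution. The convex function is the agent's private information, and payments cannot be negative. For two ordered types and a convex effort function, Liu (2025) determines when it is optimal to offer a single \textit{full-range} contract, that is, one that is affine in effort. When that condition fails, the optimal menu screens. This leaves open how much screening is worth, for two types or for more. In general principal--agent models its value is unbounded, even with three types or with a one-dimensional type.

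Our main result is that in this model the value of screening is bounded by a universal constant (Theorem \ref{th:main}). Let $M$ be the profit of the optimal menu and $S$ that of the optimal single contract. Then $M\le 912\,S$, whatever the effort function, the set of cost functions and the prior. The contracts that deliver the guarantee are nondecreasing and never pay more than the realized output. With finitely many types, the guarantee holds type by type for a lottery over such contracts.

The constant is much smaller in two leading cases. We obtain $M\le4.51\,S$ when the effort function is convex. The same factor applies, for every effort function, to menus that never pay more than output (Theorem \ref{th:convex}). With a convex effort function, $S$ is the value of a one-dimensional problem that involves only the marginal distributions of marginal costs (Proposition \ref{pp:formula}). These distributions therefore determine $M$ up to a constant. For two types we find the exact worst case of $M/S$, which is 2 (Proposition \ref{pp:two}).

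The results rest on one consequence of flexibility. An agent can scale down any distribution by moving probability to zero output, and limited liability prevents the principal from punishing this. In every feasible menu, therefore, pay per unit of aggregate effort falls as aggregate effort rises. A single contract must satisfy a stronger condition, since marginal pay must fall as well. We show that the stronger condition costs only a constant factor.

We also locate the limits of the result. With $N$ types, a full-range contract can lose a factor of order $N$ (Example \ref{ex:full}). If the cost depends on two moments, $M/S$ can approach $N/2$ (Theorem \ref{th:twomoments}). With one moment, menus of lotteries over contracts can outperform all deterministic menus by a factor of order $N/\log^3N$ (Theorem \ref{th:lotteries}).

\lead{Related Literature:} The flexible moral hazard framework is developed by Georgiadis, Ravid, and Szentes (2024). Liu (2025), the closest paper to ours, adds private information about moment-based costs under limited liability. As discussed there, Castro-Pires, Kattwinkel, and Knoepfle (2025) characterize incentive compatibility in a related model, by methods that do not accommodate limited liability. The fact that a flexible agent responds to the concavification of his contract appears in Barron, Georgiadis, and Swinkels (2020) and in Liu (2025).

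Gottlieb and Moreira (2022) prove that a single contract is exactly optimal under a multiplicative separability condition, which holds with two outputs. Without such a condition, Guruganesh, Schneider, and Wang (2021) ask how large the gap between menus and single contracts can be. Guruganesh, Schneider, Wang, and Zhao (2023) show that it can grow linearly in the number of actions with three types, and logarithmically in the number of types with two non-null actions. Castiglioni, Chen, Li, Xu, and Zuo (2025) obtain the linear gap even when the type only scales the cost. Guarantees for simple contracts under restrictions on the type distribution are given by Rogerson (2003) and Alon, D\"utting, Li, and Talgam-Cohen (2023). Our bound restricts neither the type distribution nor the numbers of types, actions and outputs.

Several of our tools come from pricing. The random scaling in the proof of Theorem \ref{th:convex} is due to Chawla, Teng, and Tzamos (2019), who build on Briest, Chawla, Kleinberg, and Weinberg (2010). Lemma \ref{lm:near} treats a nonlinear tariff as a mixture of posted prices, in the spirit of Myerson (1981). Proposition \ref{pp:formula} is a version of the demand profile of Wilson (1993). Lemma \ref{lm:perturb} is the profit-sharing argument of Madar\'asz and Prat (2017) and D\"utting, Roughgarden, and Talgam-Cohen (2021). Theorem \ref{th:lotteries} adapts constructions of Briest et al.\ (2010) and Hart and Nisan (2013). Guruganesh et al.\ (2023) already give a linear gap for lotteries in a model with a finite action set, and our example shows that a nearly linear gap survives with an affine effort function and ordered types.

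\medskip
Section \ref{s:model} describes the model, and Section \ref{s:imp} derives the restrictions that feasibility places on a menu. Section \ref{s:main} contains the main theorem. Section \ref{s:convex} treats convex effort functions, Section \ref{s:general} shows where the theorem stops, and Section \ref{s:con} concludes.

\section{Model}\label{s:model}

Both parties are risk-neutral. Output lies in $[0,\overline{x}]$.\footnote{Liu (2025) allows a lowest output $\underline{x}\ge0$. This adds $\underline{x}$ to every profit, so our upper bounds on $M/S$ continue to hold.} The effort function $c:[0,\overline{x}]\to[0,\cb]$ is a continuous increasing bijection with inverse $\theta$. We label each output by its effort $a=c(x)$, so that its value to the principal is $\theta(a)$. For $a>0$, write $y(a):=\theta(a)/a$ for the output per unit of effort.

The agent chooses any distribution $\gamma\in\Delta([0,\cb])$. Its mean is the aggregate effort. He privately knows his type $t$, which is drawn from a probability space $(T,\phi)$. Type $t$ pays $K_t(\alpha)$ for aggregate effort $\alpha$, where $K_t$ is continuous, convex and nondecreasing, with $K_t(0)=0$. The map $t\mapsto K_t$ is measurable for the supremum norm. No order on the types is assumed. Throughout, derivatives of convex or concave functions are left derivatives.

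A contract is a bounded Borel function $s:[0,\cb]\to\mathbb{R}_+$. It is \textit{self-financing} if $s\le\theta$. The payoff of type $t$ is
\[
U_t(s,\gamma):=\int s\,d\gamma-K_t\Big(\int a\,\gamma(da)\Big).
\]

\subsection{Feasible Menus and Principal's Problem}

\noindent\textbf{Feasible Menu:} A menu $(s_t,\gamma_t)_{t\in T}$ is \textit{feasible} if
\begin{equation}
U_t(s_t,\gamma_t)\ge U_t(s_u,\gamma)\quad\text{for all }t,u\in T\text{ and all }\gamma\in\Delta([0,\cb]).\tag{IC}
\end{equation}
This rules out disobedience, misreporting, and any combination of the two. The profit from type $t$ is $\pi_t:=\int(\theta-s_t)\,d\gamma_t$, which we require to be measurable in $t$.

\lead{Principal's Problem:} Let $M$ be the supremum of $\int\pi_t\,d\phi$ over feasible menus. A \textit{single contract} is an upper semicontinuous contract offered to all types. Best responses to it exist, and we let $\Pi_t(s)$ be the largest profit among the best responses of type $t$.\footnote{On the compact set of best responses, the expected payment equals the cost plus a constant, so profit is continuous and the maximum is attained. The same observation shows that $\Pi_t(s)$ is upper semicontinuous in $K_t$, and hence measurable.} Let $S$ be the supremum of $\int\Pi_t(s)\,d\phi$ over single contracts. Then $0\le S\le M$. A self-financing contract has $\Pi_t(s)\ge0$ for all $t$.

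\subsection{Piece-rate Schedules}

\begin{definition}
A \textit{schedule} has thresholds $0=b_0<b_1<\dots<b_n\le\cb$ and rates $k_1\ge\dots\ge k_n\ge0$, with $n\ge0$. It is the single contract
\[
s(a)=\sum_{j\ge1:\,b_j\le a}k_j(b_j-b_{j-1}).
\]
Its \textit{profit function} $P:[0,b_n]\to\mathbb{R}$ interpolates linearly the values $P(b_j)=\theta(b_j)-s(b_j)$.
\end{definition}

A schedule pays a bonus for each threshold reached, at declining rates per unit of effort. It is self-financing when $P\ge0$.

\begin{lemma}\label{lm:schedule}
Take a schedule $s$. If $K_t'(d)\le k_j$ for some $j$ and some $d\in(0,b_j]$, then $\Pi_t(s)\ge P(\alpha)$ for some $\alpha\in[d,b_n]$. In particular, $\Pi_t(s)\ge P(d)$ if $P$ is nondecreasing.
\end{lemma}
\begin{proof}
Let $Q$ interpolate $s$ linearly between the thresholds and be constant after $b_n$. Then $Q$ is concave and $Q\ge s$, so aggregate effort $\alpha$ gives the agent at most $Q(\alpha)-K_t(\alpha)$. For $\alpha\le b_n$ he attains this by mixing two adjacent thresholds, which yields profit $P(\alpha)$. The concave function $Q-K_t$ has a nonnegative left derivative at $d$ and is nonincreasing after $b_n$. Hence it has a maximizer in $[d,b_n]$.
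\end{proof}

\section{Implementation}\label{s:imp}

We first reduce the problem to finitely many types. We call a menu self-financing if all its contracts are.

\begin{lemma}\label{lm:finite}
Fix $c$ and $C\ge1$. Suppose that for every finite type space and every feasible menu, some lottery over self-financing single contracts satisfies $C\,\E\Pi_t(s)\ge\pi_t$ for all $t$. Then, on any type space, every feasible menu earns at most $C\cdot S$. The same holds if hypothesis and conclusion are both restricted to self-financing menus.
\end{lemma}
\begin{proof}See Appendix \ref{a:imp}.\end{proof}

Now let $T$ be finite and fix a feasible menu. The mean of $(a,s_t(a),\theta(a))$ under $\gamma_t$ lies in the convex hull of the range of this vector. So some finitely supported distribution has the same three means. Replace $\gamma_t$ by it, and set $s_t$ to zero off its support. This preserves all equilibrium payoffs and makes no deviation more attractive. We assume from now on that finite menus have this form.

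Let $T^+:=\{t:\pi_t>0\}$. For $t\in T^+$, define the aggregate effort, the \textit{average wage} and the highest effort by
\[
\alpha_t:=\int a\,\gamma_t(da)>0,\qquad w_t:=\frac1{\alpha_t}\int s_t\,d\gamma_t,\qquad r_t:=\max\supp\gamma_t .
\]

\begin{lemma}\label{lm:ic}
For all $t,u\in T^+$:
\begin{enumerate}
\item[(i)] If $\alpha_u\le\alpha_t$, then $w_u\ge w_t$.
\item[(ii)] If $\alpha_u\le r_t$, then $K_t'(\alpha_t)\le w_u$. In particular, $K_t'(\alpha_t)\le w_t$.
\item[(iii)] $w_t\alpha_t-w_u\alpha_u\ge K_t(\alpha_t)-K_t(\alpha_u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), type $u$ can take $s_t$, play $\gamma_t$ with probability $\alpha_u/\alpha_t$, and produce zero otherwise. His cost is unchanged and he is paid at least $w_t\alpha_u$.

For (ii), type $t$ can move a small mass from $r_t$ to zero. This is unprofitable, so $s_t(r_t)\ge r_tK_t'(\alpha_t)$. Type $u$ can take $s_t$ and mix $r_t$ with zero so that the mean is $\alpha_u$. Hence $w_u\ge s_t(r_t)/r_t$.

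Part (iii) says that type $t$ does not prefer $(s_u,\gamma_u)$.
\end{proof}

Part (ii) describes the cost of a wide contract range. A type who is asked to reach a high output must have a marginal cost below the average wage of every type whose aggregate effort lies below that output.

\section{Approximate Optimality of a Single Contract}\label{s:main}

\begin{theorem}\label{th:main}
For every effort function, type space and prior,
\[
M\le912\,S.
\]
If $T$ is finite, then for every feasible menu there is a lottery over self-financing schedules, independent of the prior, such that $912\,\E\Pi_t(s)\ge\pi_t$ for every $t\in T$.
\end{theorem}

One cannot simply post the pointwise maximum of the contracts in the menu. The agent would then mix outputs from different contracts, and the resulting rent could wipe out the profit. Moreover, a profitable contract may include outputs on which the principal loses money. Our construction instead passes through an auxiliary object in which the agent's choice among contracts is ignored.

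\begin{definition}
A \textit{ladder} $\Lambda$ is a finite sequence of offers $(a_i,k_i)$ with $a_i\in(0,\cb]$, $0\le k_i\le y(a_i)$, $a_{i+1}\ge4a_i$ and $k_{i+1}\le k_i$. Put $a_0:=0$. The \textit{value} of $\Lambda$ for type $t$ is
\[
L_t(\Lambda):=\sup\big\{d\,(y(a_i)-k_i):\ i\ge1,\ \ d>0,\ \ 2a_{i-1}\le d\le a_i,\ \ K_t'(d)\le k_i\big\},
\]
with $\sup\emptyset:=0$.
\end{definition}

The offer $(a_i,k_i)$ pays $k_ia_i$ for output $\theta(a_i)$ and nothing otherwise. Facing only this offer, a type with $K_t'(d)\le k_i$ would yield at least $d(y(a_i)-k_i)$. The value of the ladder is the best such profit over offers whose predecessors lie well below $d$.

\begin{lemma}\label{lm:ladder}
For every ladder $\Lambda$ there are self-financing schedules $s^1,s^2$ such that $L_t(\Lambda)\le2\Pi_t(s^1)+4\Pi_t(s^2)$ for all $t$.
\end{lemma}
\begin{proof}See Appendix \ref{a:main}.\end{proof}

The first schedule combines the offers, and it loses the rent created by the generous early rates. The second pays the rate of a later offer on the output of an earlier one, which recovers that rent as profit.

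It remains to bound the profit of a menu by values of ladders. For $t\in T^+$, define
\begin{align*}
X_t&:=\max\{\theta(a)-w_ta:\ 0\le a\le\min(2\alpha_t,\cb)\},\\
Y_t&:=\alpha_t\max\{(y(a)-w_t)^+:\ a\in\supp\gamma_t,\ a>2\alpha_t\},
\end{align*}
with $Y_t:=0$ if the last set is empty. Splitting $\pi_t=\int(\theta(a)-w_ta)\,\gamma_t(da)$ at $2\alpha_t$ gives
\begin{equation}\label{eq:split}
\pi_t\le X_t+Y_t .
\end{equation}
The term $X_t$ covers outputs up to twice the aggregate effort, and $Y_t$ covers long shots.

\begin{lemma}\label{lm:near}
Some lottery over ladders satisfies $X_t\le72\,\E L_t(\Lambda)$ for all $t\in T^+$.
\end{lemma}
\begin{proof}See Appendix \ref{a:main}.\end{proof}

\begin{lemma}\label{lm:far}
Some lottery over ladders satisfies $Y_t\le80\,\E L_t(\Lambda)$ for all $t\in T^+$.
\end{lemma}
\begin{proof}See Appendix \ref{a:main}.\end{proof}

For Lemma \ref{lm:near}, we group the types by the size of the output that attains $X_t$. Within a group, Lemma \ref{lm:ic}(ii) shows that each type either accepts one fixed rate or has an aggregate effort of the same order as that output. The latter types are served by a random rate.

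For Lemma \ref{lm:far}, we use that a type who is asked for a long shot accepts any rate down to the average wage paid near that output. If this would multiply his margin by about $2^j$, it is enough to serve him with probability about $2^{-j}$. A covering argument shows that $O(j+1)$ ladders serve all such types, and the resulting weights are summable.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $T$ be finite. By \eqref{eq:split} and Lemmas \ref{lm:near} and \ref{lm:far}, some lottery over ladders has $\pi_t\le152\,\E L_t(\Lambda)$ on $T^+$. Given $\Lambda$, offer $s^1$ with probability $1/3$ and $s^2$ with probability $2/3$. Lemma \ref{lm:ladder} gives $\pi_t\le912\,\E\Pi_t(s)$ on $T^+$. For the other types, $\pi_t\le0\le\Pi_t(s)$. Lemma \ref{lm:finite} extends the bound to every type space.
\end{proof}

The theorem needs contracts that are not affine in effort.

\begin{example}\label{ex:full}
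Let $c(x)=x$ on $[0,1]$. For $n=1,\dots,N$, put $\varepsilon_n:=2^{n-N}$. Type $n$ has marginal cost $1-\varepsilon_n$ up to effort $\varepsilon_n$ and marginal cost 1 afterwards. His probability is $\rho/\varepsilon_n^2$, where $\rho$ normalizes the prior. The schedule with thresholds $\varepsilon_n$ and rates $1-\varepsilon_n$ earns at least $\varepsilon_n^2/2$ from type $n$, so $S\ge N\rho/2$. An affine contract with slope $1-\tau$ earns nothing positive if $\tau\le0$. If $\tau>0$, it earns at most $\tau\sum_{n:\varepsilon_n\ge\tau}\rho/\varepsilon_n\le2\rho$. Thus full-range contracts lose a factor of at least $N/4$. \hfill$\lhd$
\end{example}

\section{Convex Effort Functions}\label{s:convex}

\subsection{The Value of Menus under Convex Effort Functions}

A different construction gives a much smaller constant in two cases.

\begin{theorem}\label{th:convex}
Take any type space and prior.
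\begin{enumerate}
\item[(i)] For every effort function, every feasible self-financing menu earns at most $4.51\,S$.
\item[(ii)] If $c$ is convex, then $M\le4.51\,S$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{a:convex}.\end{proof}

The proof merges the menu into one contract $s^*$ and uses two modifications of it. The first, $s^\nu:=\nu s^*+(1-\nu)\theta$, shares profit with the agent. For a random $\nu$, it recovers a fixed fraction of the menu's profit, less the rent the agent gains from the merger. The second is a random schedule $\tilde s$ that pays, for the effort unit $z$, the marginal wage that the concavification of $s^*$ pays at $2z$. It recovers half of that rent. For every finite menu and every $\lambda\in(0,1)$, we obtain
\begin{equation}\label{eq:key}
\pi_t-\lambda\int(\theta-s_t)^+d\gamma_t\ \le\ \int_\lambda^1\Pi_t(s^\nu)\,\frac{d\nu}{\nu}+2\,\E\Pi_t(\tilde s).
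\end{equation}

This inequality also shows that the larger constant in Theorem \ref{th:main} concerns only extreme menus. Suppose that a finite menu's expected payments in excess of output are at most ten times its profit. Then \eqref{eq:key} with $\lambda=1/80$ bounds that profit by $7.4\,S$.

\subsection{Optimal Single Contracts under Convex Effort Functions}

Let $\Phi(a,k):=\phi\{t:K_t'(a)\le k\}$ be the distribution of marginal cost at effort $a$.

\begin{proposition}\label{pp:formula}
If $c$ is convex, then
\begin{equation}\label{eq:formula}
S=\sup_k\int_0^{\cb}\big(\theta'(a)-k(a)\big)\,\Phi(a,k(a))\,da,
\end{equation}
where the supremum is over nonincreasing functions $k$ on $(0,\cb]$ with $0\le k\le\theta'$.
\end{proposition}
\begin{proof}See Appendix \ref{a:convex}.\end{proof}

The right-hand side is nondecreasing in $\Phi$. It does not depend on how marginal costs at different effort levels are correlated. Theorem \ref{th:convex} therefore has the following consequence.

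\begin{corollary}
Let $c$ be convex. If two populations of agents satisfy $\widetilde\Phi\ge\Phi$, then the profits of their optimal menus satisfy $\widetilde M\ge M/4.51$.
\end{corollary}

For two types, the worst case can be found exactly.

\begin{proposition}\label{pp:two}
With $N$ types and any effort function, $M\le N\cdot S$. With two types, the supremum of $M/S$ is 2. It is approached with a smooth convex effort function and smooth, strictly convex costs satisfying $K_0'>K_1'$.
\end{proposition}
\begin{proof}See Appendix \ref{a:convex}.\end{proof}

\section{Generalizations}\label{s:general}

This section shows that Theorem \ref{th:main} does not extend in two natural directions.

\subsection{Cost Functions with Two Moments}

Suppose that an output distribution $\mu$ costs type $t$ the amount $K_t(\int c_1\,d\mu,\int c_2\,d\mu)$. Here $c_1,c_2$ are continuous and nondecreasing, and $K_t$ is continuous, convex and nondecreasing. Define $M$ and $S$ as before.

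\begin{theorem}\label{th:twomoments}
Let $c_1(x)=\min(x,1)$ and $c_2(x)=(x-1)^+$ on $[0,2]$. For every $N$ and every $C<N/2$, there is an instance with $N$ types in which $M>C\cdot S$.
\end{theorem}
\begin{proof}See Appendix \ref{a:general}.\end{proof}

With a second moment, an agent who scales down his distribution changes both moments at once. The principal can then vary pay along the second moment without the discipline of Lemma \ref{lm:ic}(i).

\subsection{Menus of Lotteries}

Return to one moment, and let the principal offer lotteries over contracts. The agent selects a lottery, observes the realized contract, and then chooses a distribution.

\begin{theorem}\label{th:lotteries}
There is a constant $\kappa>0$ such that, for every $N\ge2$, some instance with $c(x)=x$ and $N$ types with strictly ordered marginal costs has a menu of lotteries over self-financing contracts that earns at least $\kappa\,\frac{N}{\log^3N}\,M$, where $M>0$.
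\end{theorem}
\begin{proof}See Appendix \ref{a:general}.\end{proof}

\section{Conclusion}\label{s:con}

When a flexible agent's cost depends on one moment, a deterministic menu improves on a single contract by at most a constant factor. Neither the number of types nor the dimension of the private information affects this bound. Large gains from screening require costs that depend on several moments, or contracts that are drawn at random after the agent reports.

We have not found the best constants beyond two types. The worst case of $M/S$ lies between 2 and 4.51 for convex effort functions, and between 2 and 912 in general. We expect the last number to be far from tight.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Alon, T., P. D\"utting, Y. Li, and I. Talgam-Cohen (2023). Bayesian analysis of linear contracts. \textit{Proceedings of EC}.
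\item Barron, D., G. Georgiadis, and J. Swinkels (2020). Optimal contracts with a risk-taking agent. \textit{Theoretical Economics} 15, 715--761.
\item Briest, P., S. Chawla, R. Kleinberg, and S. M. Weinberg (2010). Pricing randomized allocations. \textit{Proceedings of SODA}.
\item Castiglioni, M., J. Chen, M. Li, H. Xu, and S. Zuo (2025). A reduction from multi-parameter to single-parameter Bayesian contract design. \textit{Proceedings of SODA}. arXiv:2404.03476.
\item Castro-Pires, H., D. Kattwinkel, and J. Knoepfle (2025). Working paper on screening with flexible moral hazard, as described in Liu (2025).
\item Chawla, S., Y. Teng, and C. Tzamos (2019). Buy-many mechanisms are not much better than item pricing. \textit{Proceedings of EC}. arXiv:1902.10315.
\item D\"utting, P., T. Roughgarden, and I. Talgam-Cohen (2021). The complexity of contracts. \textit{SIAM Journal on Computing} 50.
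\item Georgiadis, G., D. Ravid, and B. Szentes (2024). Flexible moral hazard problems. \textit{Econometrica} 92.
\item Gottlieb, D., and H. Moreira (2022). Simple contracts with adverse selection and moral hazard. \textit{Theoretical Economics} 17, 1357--1401.
\item Guruganesh, G., J. Schneider, and J. Wang (2021). Contracts under moral hazard and adverse selection. \textit{Proceedings of EC}, 563--582.
\item Guruganesh, G., J. Schneider, J. Wang, and J. Zhao (2023). The power of menus in contract design. \textit{Proceedings of EC}, 818--848.
\item Hart, S., and N. Nisan (2013). The menu-size complexity of auctions. \textit{Proceedings of EC}.
\item Liu, S. (2025). Flexible moral hazard problems with adverse selection. arXiv:2506.23954.
\item Madar\'asz, K., and A. Prat (2017). Sellers with misspecified models. \textit{Review of Economic Studies} 84.
\item Myerson, R. (1981). Optimal auction design. \textit{Mathematics of Operations Research} 6.
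\item Rogerson, W. (2003). Simple menus of contracts in cost-based procurement and regulation. \textit{American Economic Review} 93.
\item Wilson, R. (1993). \textit{Nonlinear Pricing}. Oxford University Press.
\end{list}

\appendix
\section*{Appendix}

\section{Supplementary Results and Proofs for Section \ref{s:imp}}\label{a:imp}

\begin{lemma}\label{lm:perturb}
Let $\varepsilon\in(0,1)$. Suppose that an agent with cost $K$ optimally chooses $(s,\gamma)$ from a set of contracts, yielding profit $\pi$ under $\theta$. Let $\widetilde K$ and $\tilde\theta$ be within $\varepsilon^2$ of $K$ and $\theta$ in the supremum norm. Replace every contract $s'$ in the set by $(1-\varepsilon)s'+\varepsilon\tilde\theta$. Then every optimal choice of an agent with cost $\widetilde K$ yields profit at least $(1-\varepsilon)(\pi-3\varepsilon)$ under $\tilde\theta$.
\end{lemma}
\begin{proof}
Suppose that he chooses the replacement of $s'$ and the distribution $\gamma'$. Adding the two agents' optimality conditions gives
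\[
\varepsilon\int(\tilde\theta-s')\,d\gamma'\ \ge\ \varepsilon\int(\tilde\theta-s)\,d\gamma-2\varepsilon^2\ \ge\ \varepsilon(\pi-3\varepsilon).
\]
The new profit is $(1-\varepsilon)\int(\tilde\theta-s')\,d\gamma'$.
\end{proof}

\lead{Proof of Lemma \ref{lm:finite}:} Take a feasible menu and $\varepsilon\in(0,1)$. Since $C([0,\cb])$ is separable, $T$ splits into countably many measurable cells on each of which $K_t$ and $\pi_t^+$ vary by at most $\varepsilon^2$. Keep finitely many cells, with probabilities $\phi_i$ that sum to at least $1-\varepsilon$. Choose a representative $i$ in each.

The menu restricted to the representatives is feasible. The hypothesis and $\Pi_i\ge0$ therefore give a self-financing single contract $s$ with
\[
C\sum_i\phi_i\Pi_i(s)\ \ge\ \sum_i\phi_i\pi_i^+\ \ge\ \int\pi_t\,d\phi-\varepsilon^2-\varepsilon\overline{x}.
\]
The contract $(1-\varepsilon)s+\varepsilon\theta$ is self-financing. By Lemma \ref{lm:perturb}, it earns at least $(1-\varepsilon)(\Pi_i(s)-3\varepsilon)$ from every type in cell $i$. It earns at least zero from the remaining types. Let $\varepsilon\to0$. \hfill$\square$

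\section{Proofs in Section \ref{s:main}}\label{a:main}

\noindent\textbf{Proof of Lemma \ref{lm:ladder}:} Define
\[
B_i:=\theta(a_i)-k_ia_i\ge0,\qquad G_i:=\max_{0\le j<i}\big[\theta(a_j)-k_ia_j\big]\ge0 .
\]
The sequence $G_i$ is nondecreasing. Take a type $t$ and a pair $(i,d)$ that is admissible in the definition of $L_t$. Then
\[
d\,(y(a_i)-k_i)=\frac d{a_i}B_i\le\frac d{a_i}(B_i-G_i)^++G_i .
\]
We construct $s^1$ and $s^2$, independently of $(t,i,d)$, so that the two terms on the right are at most $2\Pi_t(s^1)$ and $4\Pi_t(s^2)$.

\lead{The first schedule.} Go through the offers in order. Let $j$ be the last index kept so far, starting from $j=0$. Keep the index $l$ if $B_l\ge\theta(a_j)-k_la_j$. Let $s^1$ have the kept $a_l$ as thresholds and the kept $k_l$ as rates.

Between consecutive thresholds $a_j$ and $a_l$, the profit function rises by $B_l-(\theta(a_j)-k_la_j)$, which is at least $(B_l-G_l)^+$. So it is nondecreasing, and $s^1$ is self-financing. If $B_i>G_i$, then $i$ is kept, and the preceding threshold satisfies $a_j\le a_{i-1}\le d/2$. Lemma \ref{lm:schedule} gives
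\[
\Pi_t(s^1)\ge\frac{d-a_j}{a_i-a_j}(B_i-G_i)\ge\frac d{2a_i}(B_i-G_i).
\]

\lead{The second schedule.} If all $G_l$ vanish, take $s^2=0$. Otherwise, let $i_1$ be the first index with $G_{i_1}>0$. Let $i_{h+1}$ be the first index with $G_{i_{h+1}}\ge2G_{i_h}$, for as long as one exists. Put $g_h:=G_{i_h}$ and $\kappa_h:=k_{i_h}$. Let $b_h$ be an $a_j$ with $j<i_h$ that attains $g_h$, so that $0<b_h\le a_{i_h}/4$. Since $\theta(a_{i_h})\ge\kappa_ha_{i_h}$,
\begin{equation}\label{eq:rent}
b_h(\kappa_h-\kappa_{h+1})\le\tfrac14\big[\theta(a_{i_h})-\kappa_{h+1}a_{i_h}\big]\le\tfrac14g_{h+1}.
\end{equation}
If $b_{h+1}\le b_h$, then $\theta(b_{h+1})-\kappa_hb_{h+1}\le g_h$, and so $g_{h+1}\le g_h+b_h(\kappa_h-\kappa_{h+1})\le\frac34g_{h+1}$. This is impossible. Hence the $b_h$ increase, and we let $s^2$ have thresholds $b_h$ and rates $\kappa_h$.

Its profit function has $P(b_1)=g_1$. By \eqref{eq:rent} and $g_{h+1}\ge2g_h$,
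\[
P(b_{h+1})-P(b_h)=g_{h+1}-g_h-b_h(\kappa_h-\kappa_{h+1})\ge\tfrac34g_{h+1}-g_h\ge\tfrac12(g_{h+1}-g_h).
\]
So $P$ is nondecreasing, $s^2$ is self-financing, and $P(b_h)\ge g_h/2$.

Suppose $G_i>0$, and take the last $h$ with $i_h\le i$. Then $G_i<2g_h$ and $b_h\le a_{i-1}\le d$. Hence $K_t'(b_h)\le k_i\le\kappa_h$, and Lemma \ref{lm:schedule} gives $\Pi_t(s^2)\ge g_h/2\ge G_i/4$. \hfill$\square$

\lead{Proof of Lemma \ref{lm:near}:} Consider the types in $T^+$ with $X_t>0$. Let $a_t>0$ be the largest maximizer in the definition of $X_t$.

We first show that $\alpha_t\le\alpha_u$ implies $a_t\le a_u$. By Lemma \ref{lm:ic}(i), $w_u\le w_t$. If $a_u<a_t$, then $\theta(a_t)-\theta(a_u)\ge w_t(a_t-a_u)\ge w_u(a_t-a_u)$. As $a_t\le2\alpha_u$, the point $a_t$ would be a larger maximizer for $u$, a contradiction. It follows that $a_t<a_u$ implies $w_t\ge w_u$.

For each integer power of two $A$, form the group of types with $A\le a_t<2A$. Within a nonempty group, let $a^\circ$ be an $a_t$ with the largest $y(a_t)$, and put $y^\circ:=y(a^\circ)$. Let $\underline w$ and $\overline w$ be the smallest and largest $w_t$ in the group, and put $e_t:=K_t'(A/2)$. Every type in the group satisfies
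\begin{equation}\label{eq:group}
\alpha_t\ge a_t/2\ge A/2,\qquad e_t\le K_t'(\alpha_t)\le w_t\le\overline w<y^\circ,\qquad X_t\le a_t(y^\circ-w_t).
\end{equation}

Fix a residue of $\log_2A$ modulo 3. Give each group with this residue an offer $(a^\circ,k)$ with any $k\in[\underline w,\overline w]$. These offers form a ladder. The offer that precedes a group's own offer has effort below $A/4$, so $d=A/2$ lies in the admissible interval. Thus every type in the group has
\begin{equation}\label{eq:nearL}
L_t\ge\tfrac A2(y^\circ-k)\quad\text{whenever }k\ge e_t .
\end{equation}
We use two rules for choosing $k$.

\lead{Case 1: $e_t\le(y^\circ+\underline w)/2$.} The first rule sets $k:=\min\{\overline w,(y^\circ+\underline w)/2\}$. Then $k\ge e_t$, and \eqref{eq:group} and \eqref{eq:nearL} give $L_t\ge\frac A4(y^\circ-\underline w)\ge X_t/8$.

\lead{Case 2: $e_t>(y^\circ+\underline w)/2$.} Let $R$ be the set of these types in the group, and assume that it is nonempty. Take $t\in R$ and a member $u$ of the group with $w_u=\underline w$. Since $K_t'(\alpha_t)>w_u$, Lemma \ref{lm:ic}(ii) gives $r_t<\alpha_u$. So every point in the support of $\gamma_t$ is available in the definition of $X_u$, and
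\[
2A(y^\circ-\underline w)>X_u\ge\int(\theta(a)-\underline wa)\,\gamma_t(da)=\pi_t+\alpha_t(w_t-\underline w)>\frac{\alpha_t}2(y^\circ-\underline w).
\]
Hence $\overline\alpha:=\max_{t\in R}\alpha_t<4A$.

Let $F$ be the least concave function on $[0,\overline\alpha]$ lying above the points $(0,0)$ and $(\alpha_t,w_t\alpha_t)$, $t\in R$. Then $F'\le\overline w$. The second rule draws $z$ uniformly from $(0,\overline\alpha]$ and sets $k:=\max\{F'(z),\underline w\}$. In groups with $R=\emptyset$, it sets $k:=\underline w$.

Fix $t\in R$, and let $z_t$ be the largest maximizer of $F(z)-e_tz$. Then $(z_t,F(z_t))$ is one of the points that define $F$. We have $w_t\alpha_t-e_t\alpha_t\ge0$. For $v\in R$ with $\alpha_v<\alpha_t$, Lemma \ref{lm:ic}(iii) and $\alpha_v\ge A/2$ give
\[
w_t\alpha_t-w_v\alpha_v\ge K_t(\alpha_t)-K_t(\alpha_v)\ge e_t(\alpha_t-\alpha_v).
\]
So the point of $t$ does at least as well as every point to its left. Therefore $z_t=\alpha_v\ge\alpha_t$ for some $v\in R$, with $F(z_t)=w_v\alpha_v$ and $w_v\le w_t$.

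For $z\le z_t$ we have $k=F'(z)\ge e_t$. By \eqref{eq:nearL} and \eqref{eq:group},
\[
\E L_t\ge\frac A2\cdot\frac1{4A}\int_0^{z_t}(y^\circ-F'(z))\,dz=\frac{\alpha_v(y^\circ-w_v)}8\ge\frac{\alpha_t(y^\circ-w_t)}8\ge\frac{X_t}{16}.
\]

For each of the three residues, give weight 8 to the first rule and weight 16 to the second. The weights sum to 72, and dividing by 72 gives the lottery. \hfill$\square$

\lead{Proof of Lemma \ref{lm:far}:} For $a\ge\min_{u\in T^+}\alpha_u$, define
\[
\omega(a):=\min\{w_u:u\in T^+,\ \alpha_u\le a\}.
\]
This function is nonincreasing, and $\omega(\alpha_u)=w_u$ by Lemma \ref{lm:ic}(i). Consider the types with $Y_t>0$. Let $a_t\in(2\alpha_t,r_t]$ attain the maximum in the definition of $Y_t$, and put
\[
g_t:=y(a_t)-w_t>0,\qquad v_t:=\omega(a_t)\le w_t,\qquad D_t:=y(a_t)-v_t\ge g_t .
\]
Then $Y_t=\alpha_tg_t$. Lemma \ref{lm:ic}(ii) gives $K_t'(\alpha_t)\le v_t$. Let $\eta_t$ be the integer power of two with $2\eta_t\le g_t<4\eta_t$.

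For an integer $j\ge0$, take the types with $2^j\le D_t/g_t<2^{j+1}$. Split them into $j+3$ classes according to $\log_2\eta_t$ modulo $j+3$. Fix one class. Within it,
\begin{equation}\label{eq:scales}
\eta_t<\eta_u\quad\Longrightarrow\quad D_t<2^{j+1}g_t<2^{j+3}\eta_t\le\eta_u .
\end{equation}

\lead{Step 1: Assigning types to hosts.} Order the class by decreasing $\eta_t$, and break ties by increasing $\alpha_t$. Repeatedly take the first unassigned type $u$ and call it a \textit{host}. Assign to it every unassigned type $t$ in the class with
\[
\alpha_t\le a_u\quad\text{and}\quad w_t\le w_u+\eta_u .
\]
This includes $u$ itself. Let $l_u$ be the smallest $\alpha_t$ among the types assigned to $u$, and put $I_u:=[l_u,a_u]$. Then $I_u\supseteq[\alpha_u,a_u]$, and
\begin{equation}\label{eq:omega}
v_u\le\omega(z)\le w_u+\eta_u\quad\text{for all }z\in I_u .
\end{equation}

\lead{Step 2: No point lies in three of the intervals.} Suppose that host $u$ precedes host $u'$ in the order and that $I_u\cap I_{u'}\ne\emptyset$. We claim that
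\begin{equation}\label{eq:hosts}
w_{u'}>w_u+\eta_u\quad\text{and}\quad\eta_{u'}<\eta_u .
\end{equation}
Take a type $t$ assigned to $u'$ with $\alpha_t=l_{u'}$. He has $\alpha_t\le a_u$ and was not assigned to $u$. So $w_u+\eta_u<w_t\le w_{u'}+\eta_{u'}\le w_{u'}+\eta_u$. Hence $w_{u'}>w_u$, and Lemma \ref{lm:ic}(i) gives $\alpha_{u'}<\alpha_u\le a_u$. Since $u'$ was not assigned to $u$, the first inequality in \eqref{eq:hosts} follows. Since $u'$ comes later despite its smaller aggregate effort, so does the second.

Now suppose that $z$ lies in the intervals of three hosts $u,u',u''$, listed in order. By \eqref{eq:scales}, \eqref{eq:omega} and \eqref{eq:hosts},
\[
\omega(z)\ge v_{u''}>w_{u''}-D_{u''}>w_{u''}-\eta_{u'}>w_{u'}>w_u+\eta_u\ge\omega(z),
\]
a contradiction.

\lead{Step 3: Building ladders.} By Step 2, the intervals split into two families of pairwise disjoint intervals, by coloring them greedily from left to right. Take alternate intervals in each family, which gives four subfamilies.

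Let $I_u$ lie to the left of $I_{u'}$ in one subfamily. Some interval $I_{u''}$ lies strictly between them. So $l_{u'}>a_{u''}>2\alpha_{u''}>2a_u$, and $a_{u'}>2l_{u'}>4a_u$.

Give each host $u$ in the subfamily an offer $(a_u,k_u)$ with any $k_u\in[v_u,\omega(l_u)]$. These rates are nonincreasing from left to right, and $k_u\le w_u+\eta_u<y(a_u)$. So the offers form a ladder. For a type $t$ assigned to $u$, the point $d=\alpha_t$ lies in the admissible interval of the offer of $u$. Hence
\begin{equation}\label{eq:farL}
L_t\ge\alpha_t\,(y(a_u)-k_u)\quad\text{whenever }k_u\ge v_t .
\end{equation}
We again use two rules.

\lead{Case 1: $\eta_t<\eta_u$.} The first rule sets $k_u:=\omega(l_u)$. Then $k_u\ge w_t\ge v_t$ and $y(a_u)-k_u\ge g_u-\eta_u\ge\eta_u$. By \eqref{eq:farL} and \eqref{eq:scales}, $L_t\ge2^{j+1}Y_t$.

\lead{Case 2: $\eta_t=\eta_u$.} All such types assigned to $u$ have $\alpha_t\ge\alpha_u$ by the choice of order, and so $v_t\le w_t\le w_u$. The second rule sets $k_u$ equal to the largest $v_t$ among them. Then $v_u\le k_u\le w_u\le\omega(l_u)$. If $t'$ attains this maximum,
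\[
y(a_u)-k_u\ge g_u+w_{t'}-v_{t'}=g_u+D_{t'}-g_{t'}\ge g_u+(2^j-1)g_{t'}\ge2^{j+1}\eta_u .
\]
Since $g_t<4\eta_u$, \eqref{eq:farL} gives $L_t\ge2^{j-1}Y_t$.

\medskip
For each class and subfamily, give weight $2^{-j-1}$ to the first rule and weight $2^{1-j}$ to the second. The total weight is at most
\[
\sum_{j\ge0}4(j+3)\big(2^{-j-1}+2^{1-j}\big)=10\sum_{j\ge0}(j+3)2^{-j}=80 .
\]
Divide by 80, and put any remaining probability on the empty ladder. \hfill$\square$

\section{Proofs in Section \ref{s:convex}}\label{a:convex}

\noindent\textbf{Proof of Theorem \ref{th:convex}:} Let $T$ be finite, and fix a feasible menu in the form described in Section \ref{s:imp}. We first prove \eqref{eq:key}. Define
\[
s^*(a):=\max_{u\in T}\ \max_{a'\le a}\ \min\{s_u(a'),\theta(a')\}.
\]
This is a nondecreasing, right-continuous, self-financing step function. Its concavification $V$ has $V(0)=0$ and is piecewise linear. Let it have slopes $\sigma_1>\dots>\sigma_n>0$ between the breakpoints $0=b_0<\dots<b_n$, and be constant afterwards. Extend $V$ as a constant to $[b_n,\infty)$. For $j\ge1$, the function $s^*$ jumps at $b_j$ to the value $V(b_j)$. Hence
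\begin{equation}\label{eq:vertex}
V(b_j)\le\theta(b_j),\quad\text{and}\quad V(b_j)\le s_u(b_j)\text{ for some }u\in T .
\end{equation}
Put $s^\nu:=\nu s^*+(1-\nu)\theta$ and $f_t(\nu):=\max_\gamma U_t(s^\nu,\gamma)$. Let $\Delta_t:=f_t(1)-U_t(s_t,\gamma_t)$ be the agent's gain from the merger.

\lead{Step 1: Sharing profit.} The function $f_t$ is convex and Lipschitz on $[0,1]$. Wherever it is differentiable, every best response $\gamma$ to $s^\nu$ has $\int(\theta-s^*)\,d\gamma=-f_t'(\nu)$. Hence $\Pi_t(s^\nu)=-\nu f_t'(\nu)$ for almost every $\nu$. Also $s^\lambda\ge\theta-\lambda(\theta-s_t)^+$. Evaluating the agent's payoff at $\gamma_t$ gives
\begin{equation}\label{eq:share}
\int_\lambda^1\Pi_t(s^\nu)\frac{d\nu}\nu=f_t(\lambda)-f_t(1)\ge\pi_t-\lambda\int(\theta-s_t)^+d\gamma_t-\Delta_t .
\end{equation}

\lead{Step 2: Recovering the gain from the merger.} Draw $z_i$ uniformly from $(b_{i-1},b_i]$ for each $i$. Let $\tilde s$ be the schedule with thresholds $b_i$ and rates $k_i:=V'(2z_i)\le\sigma_i$. By \eqref{eq:vertex}, its profit function satisfies $P(\alpha)\ge\int_0^\alpha(V'-k)$, where $k:=k_i$ on $(b_{i-1},b_i]$. The right-hand side is nonnegative and nondecreasing in $\alpha$, so $\tilde s$ is self-financing. We show that $\Delta_t\le2\,\E\Pi_t(\tilde s)$.

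Let $a^*\in[0,b_n]$ maximize $V-K_t$, so that $f_t(1)\le V(a^*)-K_t(a^*)$. If $a^*=0$, then $\Delta_t\le0$. Otherwise, write $a^*\in(b,b']:=(b_{j-1},b_j]$ and $V(a)=m+\sigma_ja$ on $[b,b']$, where $m\ge0$. Then $K_t'(a^*)\le\sigma_j$.

By \eqref{eq:vertex}, some contract in the menu pays at least $V(b')$ at $b'$. Type $t$ could take it and mix $b'$ with zero so that the mean is $a^*$. Therefore
\[
\Delta_t\le V(a^*)-\frac{a^*}{b'}V(b')\le m\Big(1-\frac b{b'}\Big).
\]
If $j=1$, then $m=0$ and we are done, so assume $b>0$.

The indices $i<j$ with $2z_i\le b'$ form an initial segment. Each of them has $k_i\ge\sigma_j\ge K_t'(b_i)$. Lemma \ref{lm:schedule}, applied to the last of them if there is one, gives
\[
\Pi_t(\tilde s)\ge\sum_{i<j}\big(\sigma_i-V'(2z_i)\big)(b_i-b_{i-1})\,\mathbf 1\{2z_i\le b'\}.
\]
Put $e:=\min\{b,b'/2\}$. The expectation of the right-hand side is
\[
\int_0^e\big(V'(z)-V'(2z)\big)\,dz=V(e)-\tfrac12V(2e).
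\]
Since $2e\in[b,b']$, we have $V(2e)=m+2\sigma_je$. By concavity, $V(e)\ge\frac ebV(b)=\sigma_je+\frac ebm$. Thus
\[
\E\Pi_t(\tilde s)\ge m\Big(\frac eb-\frac12\Big)=\frac m2\min\Big\{1,\frac{b'-b}b\Big\}\ge\frac m2\Big(1-\frac b{b'}\Big)\ge\frac{\Delta_t}2 .
\]
Together with \eqref{eq:share}, this proves \eqref{eq:key}.

\lead{Statement (i):} For a self-financing menu, the left-hand side of \eqref{eq:key} is $(1-\lambda)\pi_t$. The right-hand side is a combination of self-financing contracts with total weight $\ln(1/\lambda)+2$. Take $\lambda=2/9$, for which $(\ln(1/\lambda)+2)/(1-\lambda)<4.51$, and apply Lemma \ref{lm:finite}.

\lead{Statement (ii):} Let $\theta$ be concave. For $t\in T^+$, replace $s_t$ by the contract that pays $w_t\alpha_t$ at $\alpha_t$ and zero elsewhere, and recommend the point mass at $\alpha_t$. The payoff of type $t$ is unchanged. By Jensen's inequality, the profit is $\theta(\alpha_t)-w_t\alpha_t\ge\pi_t>0$, so the new contract is self-financing.

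Suppose that some type takes this contract and puts mass $\beta$ on $\alpha_t$. Under the old $s_t$, he could have played $\gamma_t$ with probability $\beta$ and zero otherwise, for weakly more pay and weakly less effort. So the new menu is feasible on $T^+$. The lottery from (i) for this menu gives $4.51\,\E\Pi_t(s)\ge\pi_t$ on $T^+$, and trivially elsewhere. Lemma \ref{lm:finite} completes the proof. \hfill$\square$

\lead{Proof of Proposition \ref{pp:formula}:} Given $k$, offer $s(a):=\int_0^ak$. This contract is concave. So the point mass at $\sup\{a:K_t'(a)\le k(a)\}$ is a best response of type $t$, with $\sup\emptyset=0$. The resulting expected profit is the integral in \eqref{eq:formula}.

Conversely, take a single contract $s$. Let $V(\alpha)$ be the largest expected payment over distributions with mean at most $\alpha$. This function is concave, nondecreasing and nonnegative. Since $K_t$ is nondecreasing, a best response with mean $\alpha$ is paid $V(\alpha)$, and $\alpha$ maximizes $V-K_t$. Hence $K_t'\le V'$ on $(0,\alpha]$. With $k:=\min\{V',\theta'\}$, Jensen's inequality gives
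\[
\Pi_t(s)\le\theta(\alpha)-V(\alpha)\le\int_0^\alpha(\theta'-V')\le\int_0^{\cb}(\theta'(a)-k(a))\,\mathbf 1\{K_t'(a)\le k(a)\}\,da .
\]
Integrate over $t$. \hfill$\square$

\lead{Proof of Proposition \ref{pp:two}:} \textit{Upper bound:} Take a feasible menu and $t\in T^+$. Let $b$ maximize $\theta(a)-w_ta$, and let $\psi$ be the concavification of this function on $[0,b]$. Then $\psi$ is nonnegative and nondecreasing. The concave function $\psi(\min\{a,b\})$ lies above $\theta(a)-w_ta$ on $[0,\cb]$, so $\psi(\min\{\alpha_t,b\})\ge\pi_t$.

Offer the contract $w_t\min\{a,b\}$. Every type has an optimal aggregate effort $\alpha\le b$ and is indifferent among the distributions on $[0,b]$ with that mean. He therefore yields at least $\psi(\alpha)\ge0$. For type $t$ we may take $\alpha\ge\min\{\alpha_t,b\}$, by Lemma \ref{lm:ic}(ii). Hence $\phi(\{t\})\pi_t\le S$. Summing over $t$ gives $M\le N\cdot S$.

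\medskip\noindent\textit{Lower bound:} Take $\varepsilon\in(0,1)$ and $\cb=e^{2/\varepsilon}$. Let
\[
\theta(a)=a+\min\{a,1\},\qquad K_0'(a)=2-\varepsilon,\qquad K_1'(a)=1-\frac{\varepsilon}{\max\{a,1\}},
\]
and let the probabilities of the types satisfy $p_1=\varepsilon p_0$.

Let $s_0$ pay $2-\varepsilon$ at $a=1$, let $s_1$ pay $\cb$ at $a=\cb$, and let both pay zero elsewhere. Recommend the corresponding point masses. Type 0 obtains zero and cannot obtain more. Under $s_1$, effort $\cb$ is optimal for type 1 and gives him $\varepsilon(1+\ln\cb)>2$, which exceeds every payment under $s_0$. So the menu is feasible, and $M\ge\varepsilon p_0+p_1=2p_1$.

We bound $S$ by \eqref{eq:formula}. For $a\le1$, type 0 is counted only if $k(a)\ge2-\varepsilon$, and type 1 only if $k(a)\ge1-\varepsilon$. In either case the integrand is at most $(1+\varepsilon)p_1$. For $a>1$, we have $k\le1$ and only type 1 can be counted. If he is counted at $a'$, then $k\ge1-\varepsilon/a'$ on $(1,a']$, so this interval contributes at most $\varepsilon p_1$. Hence $S\le(1+2\varepsilon)p_1$, and $M/S\ge2/(1+2\varepsilon)$.

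Finally, with finitely many types, Lemma \ref{lm:perturb} shows that $M$ and $S$ are continuous in $\theta$ and the $K_t$ under uniform convergence. Approximate $\theta$ by a smooth concave function that vanishes at zero and has a positive derivative. Smooth $K_1$, keeping $K_1'$ nondecreasing with values in $[1-\varepsilon,1]$. Then add the same small multiple of $a^2$ to both costs. This gives the stated regularity with an arbitrarily small change in $M/S$. \hfill$\square$

\section{Proofs in Section \ref{s:general}}\label{a:general}

\noindent\textbf{Proof of Theorem \ref{th:twomoments}:} Take $\varepsilon\in(0,1/2]$ and $H:=\varepsilon^{-2}$. For $n=1,\dots,N$, put $q_n:=H^{2(n-N)}$ and $v_n:=H^{n-4N}$, so that $v_n\le q_1/16$. Type $n$ has probability $\rho/v_n$, where $\rho$ normalizes the prior. Write $f:=\int c_1\,d\mu\in[0,1]$ and $g:=\int c_2\,d\mu$, and let
\[
K_n(f,g):=(1-v_n)f+g+\tfrac12|g-q_nf| .
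\]
This function is convex and nondecreasing. Mean output is $f+g$. So a choice that gives the principal profit $\pi$ gives type $n$ the payoff
\begin{equation}\label{eq:payoff}
v_nf-\tfrac12|g-q_nf|-\pi .
\end{equation}

Let contract $n$ pay $1+q_n-v_n$ at output $1+q_n$ and zero elsewhere, and recommend this output. Type $n$ then obtains zero and yields $v_n$. Under any contract $m$, he does best to put the mass on unpaid outputs at zero. With mass $\beta$ on $1+q_m$, he obtains $\beta(v_n-v_m-\frac12|q_m-q_n|)\le0$. The menu is therefore feasible, and $M\ge N\rho$.

Now fix a single contract. Let $\mu_n$ be a best response of type $n$, with moments $(f_n,g_n)$ and profit $\pi_n$. By limited liability, \eqref{eq:payoff} is nonnegative at $\mu_n$. Call $n$ \textit{active} if $\pi_n\ge\varepsilon v_n$. An active type satisfies
\[
\pi_n\le v_nf_n,\qquad f_n\ge\varepsilon,\qquad|g_n-q_nf_n|\le q_nf_n/8 .
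\]

Take active types $m<n<l$. Then $-q_n\le g_m-q_nf_m\le0$ and $g_l-q_nf_l\ge\varepsilon q_l/2$. So some mixture $(1-\beta)\mu_m+\beta\mu_l$ has $g=q_nf$, with $\beta\le2q_n/(\varepsilon q_l)=2H^{-2(l-n)}/\varepsilon$. It follows that $\beta\le2\varepsilon$ and $\beta v_l\le2\varepsilon v_n$. Also $v_m\le\varepsilon v_n$. By \eqref{eq:payoff}, the mixture gives type $n$ at least
\[
v_n(f_m-\beta)-v_m-\beta v_l\ge v_n(f_m-5\varepsilon).
\]
His own choice gives him at most $v_nf_n-\pi_n$. Hence $\pi_n/v_n\le f_n-f_m+5\varepsilon$.

Apply this to each active type other than the first and the last, with $m$ the preceding active type. The first active type has $\pi_n/v_n\le f_n$, the last has $\pi_n/v_n\le1$, and inactive types have $\pi_n/v_n<\varepsilon$. The sum telescopes to $\sum_n\pi_n/v_n\le2+5N\varepsilon$. Thus $S\le\rho(2+5N\varepsilon)$, and the claim follows for small $\varepsilon$. \hfill$\square$

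\lead{Proof of Theorem \ref{th:lotteries}:} Let $d\ge2$ be the smallest integer with $2^{d-1}\ge Nd^3$, so that $d=O(\log N)$. There are $\binom{2d-1}d\ge2^{d-1}$ nonincreasing vectors in $\{1,\dots,d\}^d$, and their squared norms take at most $d^3$ values. So there are $N$ distinct such vectors $z^1,\dots,z^N$ with a common norm. Since inner products are integers, $\langle z^m,z^n\rangle\le\|z^n\|^2-1$ for $m\ne n$.

Let output lie in $[0,d]$, and put $\varepsilon_n:=d^{3(n-N)-1}$. Type $n$ has marginal cost $1-\varepsilon_nz^n_i$ on $(i-1,i]$ and probability $\rho/\varepsilon_n$, where $\rho$ normalizes the prior. The costs are convex and nondecreasing, and marginal costs strictly decrease in $n$.

Lottery $n$ draws a cap $J\in\{0,\dots,d\}$ with $\Pr(J\ge i)=z_i^n/d$. It then offers the contract $(1-\tau_n)\min\{x,J\}$, where $\tau_n:=\varepsilon_n/\sum_iz^n_i$. If type $n$ selects lottery $m$, his expected payoff is
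\[
\sum_{i=1}^d\frac{z_i^m}d\,(\varepsilon_nz_i^n-\tau_m)^+ .
\]
For $m=n$, he produces $J$ and obtains $\frac{\varepsilon_n}d(\|z^n\|^2-1)$, while the principal earns $\varepsilon_n/d$. For $m<n$, his payoff is at most $\frac{\varepsilon_n}d\langle z^m,z^n\rangle$, which is no larger. For $m>n$, we have $\tau_m\ge\varepsilon_m/d^2\ge d\varepsilon_n$, so his payoff is zero. Truthful selection is therefore optimal, and the menu earns $N\rho/d$.

For every $a$ and every $\tau>0$,
\[
\tau\,\Phi(a,1-\tau)\le\tau\sum_{n:\,d\varepsilon_n\ge\tau}\frac\rho{\varepsilon_n}\le2\rho d .
\]
Proposition \ref{pp:formula} gives $0<S\le2\rho d^2$, and Theorem \ref{th:convex} gives $M<10\rho d^2$. So the menu of lotteries earns more than $\frac N{10d^3}M$. \hfill$\square$

\end{document}
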